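\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\mfrak{{\mathfrak m}}
\def\vac{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand\ch{\operatorname{ch}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Li{\operatorname{Li}_2}
\newcommand\ceff{c_{\mathrm{eff}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{The $C_2$-algebra and the effective central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the largest effective central charge of a graded vertex algebra whose $C_2$-algebra has a given dimension $d$. It is a dilogarithm value that grows like $\frac{3}{\pi^2}(\log d)^2$.
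\end{abstract}
\maketitle

\section*{Introduction}
There are two standard ways to measure the size of a vertex algebra $V=\CC\vac\oplus V_1\oplus V_2\oplus\cdots$. The algebraic one is due to Zhu \cite{zhu}: we divide out $V$ by the span $C_2(V)$ of the products $a_{(-2)}b$ and take the dimension $d$ of the resulting commutative algebra $R_V$. Much of rational conformal field theory rests on the assumption that $d$ is finite. The analytic one is the \emph{effective central charge} $\ceff$, which records how fast the characters of the $V$-modules grow. For a rational theory it equals $c-24h_{\min}$, where $c$ is the central charge and $h_{\min}$ the least conformal weight of a module.

How large can $\ceff$ be when $d$ is given? Gaberdiel and Neitzke \cite{gn} took up this problem and proved that $\ceff\le \frac12(d-1)$. The examples computed by Gaberdiel and Gannon \cite{gg} show a wide margin: for $E_8$ at level one we have $d=4124$, so that this bound exceeds $2000$, while $\ceff=8$. As far as we know, the best possible bound has not been determined.

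We determine it here. For $d\ge 2$, let $x_d$ be the solution of $x=(1-x)^d$ in the interval $(0,1)$ and put
\[
\kappa(d):=\frac{6}{\pi^2}\,(d-1)\,L(x_d),
\]
where $L$ is the Rogers dilogarithm. Our main result, Theorem \ref{thm:main}, says that $\ceff\le\kappa(d)$ and that for every $d$ there is a vertex algebra for which this is an equality. We have $\kappa(2)=\frac25$, $\kappa(4124)<17$ and $\kappa(d)\sim\frac{3}{\pi^2}(\log d)^2$. Theorem \ref{thm:generators} brings in the minimal number $r$ of generators of $R_V$ and asserts that
\[
\ceff\le r\Big(1-\frac{6}{\pi^2}\Li(d^{-1/r})\Big).
\]
This sharpens the familiar inequality $\ceff\le r$. It implies that $d$ is exponentially large in $\ceff$ as long as $r/\ceff$ stays bounded.

We should say at once where these results fall short. They solve the problem for graded vertex algebras, but for $d\ge 3$ our extremal examples are commutative and have no conformal vector. Among the simple self-dual vertex operator algebras only the Lee--Yang model attains the bound (Corollary \ref{cor:leeyang}). For that class we do not know whether $d$ is always exponentially large in $\ceff$; see Question \ref{quest:exp}.

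The proofs pass through the arc algebra of $R_V$, whose relevance for $V$ goes back to Li \cite{li} and Arakawa \cite{arakawa}. We describe its dual by symmetric polynomials that vanish on diagonals, a method due to Feigin and Stoyanovsky \cite{fs}. The character formula that this yields in Proposition \ref{prop:squarezero} is known from the theory of principal subspaces (see for instance \cite{mp}), and its asymptotics is that of a Nahm sum \cite{zagier}; we include the short proofs because we also need a variant. The order of growth $(\log d)^2$, though not the exact bound, can also be extracted from the spanning set in \cite{gn}. Lemma \ref{lemma:collide} uses the collision of points that underlies the fusion product of Feigin and Loktev \cite{fl}. For an algebra with one generator it is contained in work of B.~and E.~Feigin \cite{ff} and of Ait El Manssour and Pogudin \cite{ap}.

Section 1 belongs to commutative algebra and estimates the growth of the arc algebra of a fat point. Section 2 derives the two theorems and gives a further estimate for holomorphic vertex operator algebras. In Section 3 we use the opposite estimate to obtain two obstructions to classical freeness.

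\subsubsection*{Conventions and notation}
The base field is $\CC$. For a graded vector space $E=\oplus_{n\ge 0}E_n$ with finite dimensional summands we put $\ch E(q):=\sum_n\dim E_n\,q^n$ and define its \emph{growth} by
\[
\gamma(E):=\frac{6}{\pi^2}\limsup_{\eps\downarrow 0}\ \eps\log\ch E(e^{-\eps}).
\]
Inequalities between power series are meant coefficientwise, and $(q)_n:=\prod_{j=1}^n(1-q^j)$. We write $\Li(x)=\sum_{n\ge1}x^n/n^2$ and $L(x)=\Li(x)+\frac12\log x\log(1-x)$. We shall use Euler's identity
\begin{equation}\label{eqn:euler}
\Li(x)+\Li(1-x)+\log x\log(1-x)=\pi^2/6
\end{equation}
and the function
\[
\Phi(y):=-\int_0^y\log(1-e^{-t})\,dt=\pi^2/6-\Li(e^{-y})\qquad(y\ge0),
\]
which is bounded, increasing and strictly concave, with $\Phi(0)=0$.

\section{The arc algebra of a fat point}

\subsection{Two comparisons}
In this section $R=\CC\oplus\mfrak$ is a finite dimensional graded commutative algebra whose maximal ideal $\mfrak\ne0$ lives in positive degrees. We put $d:=\dim R$ and $r:=\dim\mfrak/\mfrak^2$.

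The \emph{arc algebra} $JR$ is the commutative algebra generated by symbols $a^{(n)}$, where $n\ge0$ and the dependence on $a\in\mfrak$ is linear. Its relations say that the series $a(z):=\sum_n a^{(n)}z^n$ satisfy
\[
a(z)b(z)=(ab)(z)\qquad(a,b\in\mfrak).
\]
So $a\mapsto a(z)$ extends to an algebra homomorphism $R\to JR[[z]]$. If $a$ has degree $\Delta$, then we give $a^{(n)}$ degree $\Delta+n$. The rule $\partial a^{(n)}=(n+1)a^{(n+1)}$ defines a derivation, which makes $JR$ the differential algebra freely generated by $R$. If $u_1,\dots,u_r\in\mfrak$ generate $R$, then the $u_i^{(n)}$ generate $JR$.

For a positively graded vector space $U$ of finite dimension, we write $R_U$ for the algebra $\CC\oplus U$ with $U\cdot U=0$. Every $R$ is squeezed between two of these.

\begin{lemma}\label{lemma:squeeze}
The algebra $JR_{\mfrak/\mfrak^2}$ is a quotient of $JR$. If we filter $JR$ by the number of factors $a^{(n)}$, $a\in\mfrak$, then the associated graded algebra is a quotient of $JR_\mfrak$. In particular,
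\[
\ch JR_{\mfrak/\mfrak^2}\le\ch JR\le\ch JR_\mfrak.
\]
\end{lemma}
\begin{proof}
The first assertion holds because $R_{\mfrak/\mfrak^2}=R/\mfrak^2$. The filtration in the second one is finite in every degree, so that passing to the associated graded algebra preserves the character. The coefficients of $a(z)b(z)$ are quadratic in the generators, whereas those of $(ab)(z)$ are linear. The symbols therefore satisfy $a(z)b(z)=0$, and these are the relations of $JR_\mfrak$.
\end{proof}

\subsection{The dual as a space of polynomials}
Let $u_1,\dots,u_s$ be a homogeneous basis of $U$, of degrees $\Delta_1,\dots,\Delta_s$. Counting the factors of each type gives $JR_U$ an additional grading by $n=(n_1,\dots,n_s)\in\ZZ_{\ge0}^s$. We put
\[
B(y):=\sum_i y_i^2+\sum_{i<j}y_iy_j\qquad(y\in\RR^s).
\]
When $s\ge2$, we denote by $J'R_U$ the quotient of $JR_U$ by the coefficients of $u_1(z)u_2'(z)$, where the prime on a series stands for $d/dz$.

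\begin{proposition}\label{prop:squarezero}
The summand of $JR_U$ of multidegree $n$ has character
\[
\frac{q^{B(n)+\sum_i(\Delta_i-1)n_i}}{(q)_{n_1}\cdots(q)_{n_s}}.
\]
The same formula holds for $J'R_U$ if we replace $B(n)$ by $B(n)+n_1n_2$.
\end{proposition}
\begin{proof}
Let $P$ be the polynomial algebra on the $u_i^{(k)}$. To a linear form $\xi$ on its part of multidegree $n$ and degree $N$ we assign
\[
f_\xi:=\xi\Big(\prod_{i=1}^s\prod_{\alpha=1}^{n_i}u_i(z_{i\alpha})\Big).
\]
This identifies the space of such $\xi$ with the space of homogeneous polynomials of degree $N-\sum_i\Delta_in_i$ that are symmetric in $z_{i1},\dots,z_{in_i}$ for every $i$.

The form $\xi$ kills the ideal generated by the coefficients of all $u_i(z)u_j(z)$ precisely when $f_\xi$ vanishes on every diagonal hyperplane. A polynomial that is symmetric in two variables and vanishes when they agree is divisible by the square of their difference. So the condition says that $f_\xi$ is a multiple of
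\[
\prod_i\prod_{\alpha<\beta}(z_{i\alpha}-z_{i\beta})^2\cdot\prod_{i<j}\prod_{\alpha,\beta}(z_{i\alpha}-z_{j\beta}).
\]
This product has degree $B(n)-\sum_in_i$, and the cofactor is an arbitrary polynomial with the same symmetry. The first formula follows.

Such a $\xi$ factors through $J'R_U$ if and only if in addition $\partial f_\xi/\partial z_{2\beta}$ vanishes on $z_{1\alpha}=z_{2\beta}$ for all $\alpha,\beta$. This means that each of the $n_1n_2$ factors $z_{1\alpha}-z_{2\beta}$ divides $f_\xi$ twice.
\end{proof}

\begin{corollary}\label{cor:growth}
We have $\gamma(JR_U)=\kappa(s+1)$, and the upper limit that defines it is a limit. For $s\ge2$ we have $\gamma(J'R_U)<\kappa(s+1)$.
\end{corollary}
\begin{proof}
Put $q=e^{-\eps}$. Since $-\log(1-e^{-t})$ is decreasing, comparing a sum with an integral gives
\[
\Phi(\eps n)-\Phi(\eps)\le-\eps\log(q)_n\le\Phi(\eps n).
\]
Let $F(y):=\sum_i\Phi(y_i)-B(y)$ for $y\in\RR_{\ge0}^s$, and let $T_n$ be the value of the expression in Proposition \ref{prop:squarezero}. Then
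\[
F(\eps n)-s\Phi(\eps)-\eps^2\sum_i(\Delta_i-1)n_i\le\eps\log T_n\le F(\eps n).
\]
By letting $\eps n$ tend to a point where $F$ is maximal, we find that $\liminf\eps\log\sum_nT_n\ge\max F$. On the other hand, for $0<\eta<1$,
\[
\sum_nT_n\le e^{\max(F+\eta B)/\eps}\sum_ne^{-\eta\eps B(n)},
\]
and the last sum is $O(\eps^{-s/2})$. Since $\Phi$ is bounded, $\max(F+\eta B)$ tends to $\max F$ as $\eta\downarrow0$. So $\eps\log\sum_nT_n$ converges to $\max F$.

The function $F$ is strictly concave. It has a critical point $(y,\dots,y)$, where $y>0$ solves $-\log(1-e^{-y})=(s+1)y$, and this is therefore the only point where it is maximal. For $x:=1-e^{-y}$ the equation reads $x=(1-x)^{s+1}$, so that $x=x_{s+1}$. As $(s+1)y^2=\log x\log(1-x)$, Euler's identity gives
\[
\max F=s\Phi(y)-\tfrac12s(s+1)y^2=s\Big(\Li(x)+\tfrac12\log x\log(1-x)\Big)=sL(x).
\]
This proves the first assertion. For $J'R_U$ the same argument applies with $F(y)-y_1y_2$ in place of $F(y)$. That function has a smaller maximum, because $y_1y_2>0$ at the only point where $F$ is maximal.
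\end{proof}

\begin{remark}\label{rem:kappa}
To estimate $\kappa(d)$, write $x_d=e^{-w}$, so that $-\log(1-x_d)=w/d$. From $x\le\Li(x)\le-\log(1-x)\le x/(1-x)$ we obtain
\[
w(e^w-1)\le d\le we^w\quad\text{and}\quad
\frac{3}{\pi^2}\Big(1-\frac1d\Big)w^2\le\kappa(d)\le\frac{3}{\pi^2}(w^2+2w).
\]
Hence $w\sim\log d$ and $\kappa(d)\sim\frac{3}{\pi^2}(\log d)^2$. For $d=4124$ we get $w<6.5$ and $\kappa(d)<17$.
\end{remark}

\begin{proposition}\label{prop:twosided}
We have $\kappa(r+1)\le\gamma(JR)\le\kappa(d)$. The second inequality is an equality if and only if $\mfrak^2=0$.
\end{proposition}
\begin{proof}
Both inequalities, as well as the equality for $\mfrak^2=0$, follow from Lemma \ref{lemma:squeeze} and Corollary \ref{cor:growth}. So let us assume that $\mfrak^2\ne0$.

If some homogeneous $a\in\mfrak$ has $a^2\ne0$, then we put $u_1:=a^2$ and $u_2:=a$, so that $u_1(z)u_2'(z)=\frac13(a^3)'(z)$ in $JR[[z]]$. If there is no such element, then we choose homogeneous $a,b\in\mfrak$ with $ab\ne0$ and put $u_1:=ab$ and $u_2:=a$. Now $u_1(z)u_2'(z)=\frac12b(z)(a^2)'(z)=0$.

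In either case $u_1$ and $u_2$ have different degrees, and so they are part of a homogeneous basis of $\mfrak$. In either case the coefficients of $u_1(z)u_2'(z)$ are linear in the generators of $JR$. The associated graded algebra of Lemma \ref{lemma:squeeze} is therefore a quotient of $J'R_\mfrak$, and Corollary \ref{cor:growth} shows that $\gamma(JR)<\kappa(d)$.
\end{proof}

\subsection{Colliding points}
The upper bound just obtained treats all of $\mfrak$ as generators. We can do better when $r$ is small.

\begin{lemma}\label{lemma:collide}
For every $\ell\ge0$, the subalgebra of $JR$ generated by the $a^{(n)}$ with $n<\ell$ has dimension at most $d^\ell$.
\end{lemma}
\begin{proof}
Put $K:=\CC((t))$ and regard $JR[[t]][t^{-1}]$ as a $K$-algebra. Choose distinct $p_1,\dots,p_\ell\in\CC$. The maps $a\mapsto a(p_it)$ are algebra homomorphisms defined on $R$, so that their images generate a $K$-subalgebra $E$ with $\dim_KE\le d^\ell$.

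For $n<\ell$, let $\tilde a^{(n)}$ be the divided difference of $a(z)$ at the points $p_1t,\dots,p_{n+1}t$. It is a $K$-linear combination of the $a(p_it)$ and so lies in $E$. If $h_j$ denotes the complete symmetric polynomial of degree $j$, then
\[
\tilde a^{(n)}=\sum_{j\ge0}a^{(n+j)}h_j(p_1,\dots,p_{n+1})t^j.
\]
This is a power series with constant term $a^{(n)}$.

Now take finitely many monomials in the $a^{(n)}$, $n<\ell$, that are linearly independent in $JR$. The same monomials in the $\tilde a^{(n)}$ are then independent over $K$. Indeed, a nontrivial relation can be scaled so that its coefficients lie in $\CC[[t]]$ and do not all vanish at $t=0$, and putting $t=0$ gives a contradiction. So there are at most $d^\ell$ such monomials.
\end{proof}

\begin{corollary}\label{cor:collide}
Let $\Delta_1,\dots,\Delta_r$ be the degrees of a homogeneous basis of $\mfrak/\mfrak^2$. Then for every $\ell\ge0$ and every real $q\in(0,1)$,
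\[
\ch JR(q)\le d^\ell\prod_{i=1}^r\prod_{n\ge\ell}(1-q^{\Delta_i+n})^{-1}.
\]
Consequently, $\frac{\pi^2}{6}\gamma(JR)\le r\,\Phi\big(\frac1r\log d\big)$.
\end{corollary}
\begin{proof}
Lift the basis to homogeneous elements $u_1,\dots,u_r$ of $\mfrak$. The monomials in the $u_i^{(n)}$ with $n\ge\ell$ generate $JR$ as a module over the subalgebra of Lemma \ref{lemma:collide}. This gives the first inequality.

Given $\tau>0$, we apply it with $q=e^{-\eps}$ and $\ell=\lceil\tau/\eps\rceil$. Since $\Delta_i\ge1$, we find that
\[
\frac{\pi^2}{6}\gamma(JR)\le\tau\log d-r\int_\tau^\infty\log(1-e^{-t})\,dt=\tau\log d+r\Li(e^{-\tau}).
\]
Put $x:=d^{-1/r}$ and choose $\tau=-\log(1-x)$. By \eqref{eqn:euler} the right hand side then equals $r(\pi^2/6-\Li(x))=r\Phi(\frac1r\log d)$.
\end{proof}

\section{Bounds for the effective central charge}

\subsection{Passage to the arc algebra}
From now on $V=\oplus_{n\ge0}V_n$ is a graded vertex algebra with $V_0=\CC\vac$ and $V\ne V_0$. We do not ask for a conformal vector unless we call $V$ a vertex operator algebra. A \emph{module} is always of the form $M=\oplus_{n\ge0}M_n$, with $a_{(k)}$ raising degrees by $\Delta-k-1$ for $a\in V_\Delta$. We write $C_2(M)$ for the span of the $a_{(-2)}m$ and call $M$ \emph{$C_2$-cofinite} if this span has finite codimension.

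We assume that $V$ itself is $C_2$-cofinite. The product $a_{(-1)}b$ then makes $R=R_V:=V/C_2(V)$ an algebra as in Section 1, and $\mfrak$, $d$ and $r$ keep their meaning. We define
\[
\ceff(V):=\sup\{\gamma(M): M\ne0\text{ is a $C_2$-cofinite $V$-module}\}.
\]

\begin{remark}
This agrees with the usual notion for a rational $C_2$-cofinite vertex operator algebra. Its irreducible modules $M$ are $C_2$-cofinite \cite{buhl}, and by Zhu's theorem \cite{zhu} the functions $q^{h_M-c/24}\ch M(q)$, $q=e^{2\pi\sqrt{-1}\tau}$, span a space that is stable under $\tau\mapsto-1/\tau$. So $\max_M\gamma(M)=c-24h_{\min}$.
\end{remark}

We need one result of Li \cite{li}. Let $F^pM$ be the span of the elements
\[
a^1_{(-n_1-1)}\cdots a^k_{(-n_k-1)}m\qquad(a^i\in V,\ m\in M,\ n_i\ge0,\ \textstyle\sum_in_i\ge p).
\]
Li proves that $\gr_FV$ is a commutative differential algebra which is generated as such by $R_V$, and that $\gr_FM$ is a $\gr_FV$-module generated by $M/C_2(M)$. In other words, we have graded surjections
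\begin{equation}\label{eqn:li}
JR\to\gr_FV\quad\text{and}\quad JR\otimes M/C_2(M)\to\gr_FM.
\end{equation}
Since $F^pM$ lives in degrees $\ge p$, the spaces $M$ and $\gr_FM$ have the same character. It follows that
\begin{equation}\label{eqn:basic}
\ceff(V)\le\gamma(JR).
\end{equation}

This inequality cannot be improved. For any $R$ as in Section 1, the rule $a_{(-n-1)}b=\frac{1}{n!}(\partial^na)b$, $n\ge0$, makes $JR$ a commutative graded vertex algebra. Here $C_2(JR)$ is the ideal generated by the $a^{(n)}$ with $n\ge1$. So its $C_2$-algebra is $R$ and its effective central charge is $\gamma(JR)$.

\subsection{The optimal bound}
We can now state our main result.

\begin{theorem}\label{thm:main}
If the $C_2$-algebra of $V$ has dimension $d$, then
\[
\ceff(V)\le\kappa(d)=\frac{6}{\pi^2}(d-1)L(x_d),
\]
and equality implies that $\mfrak^2=0$. For every $d\ge2$ there exists a graded vertex algebra for which equality holds.
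\end{theorem}
\begin{proof}
The first sentence follows from \eqref{eqn:basic} and Proposition \ref{prop:twosided}. For the second, take $V=JR_U$ with $\dim U=d-1$.
\end{proof}

By Remark \ref{rem:kappa}, this means that $\log d\ge(1+o(1))\,\pi\sqrt{\ceff/3}$ as $\ceff\to\infty$.

For $d=2$ we have $x_2=\frac12(3-\sqrt5)$ and $L(x_2)=\pi^2/15$, so that $\kappa(2)=\frac25$. This value is taken by the Lee--Yang model, that is, the simple Virasoro vertex operator algebra of central charge $-\frac{22}{5}$. We recall that it is the quotient of the universal one by the ideal generated by $L_{-2}^2\vac-\frac35L_{-4}\vac$, so that $d=2$. It is rational and has two irreducible modules, of conformal weights $0$ and $-\frac15$.

\begin{corollary}\label{cor:leeyang}
The Lee--Yang model is the only simple self-dual vertex operator algebra with $\ceff=\kappa(d)$.
\end{corollary}
\begin{proof}
For such a $V$ we have $L_1V_1=0$, and the symmetric form on $V_1$ defined by $a_{(1)}b=(a,b)\vac$ is nondegenerate. By Theorem \ref{thm:main}, $\mfrak^2=0$. So for $a\in V_1$, the element $a_{(-1)}a$ lies in $C_2(V)\cap V_2=L_{-1}V_1$. The operator $L_2$ kills $L_{-1}V_1$ and takes $a_{(-1)}a$ to $(a,a)\vac$. Hence the form is zero, and so $V_1=0$.

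It follows that $C_2(V)\cap V_4=L_{-1}V_3$. The element $\Lambda:=L_{-2}^2\vac-\frac35L_{-4}\vac$ has its class in $\mfrak^2=0$, and therefore $\Lambda=L_{-1}v$ for some $v\in V_3$. From $L_1\Lambda=0$ we get $6v+L_{-1}L_1v=0$. We apply $L_1$ once more and use that $L_1^2v\in V_1=0$, to find $10L_1v=0$. So $v=0$ and $\Lambda=0$.

If $\omega$ is the conformal vector, then $L_2\Lambda=(c+\frac{22}5)\omega$. We conclude that $c=-\frac{22}5$ and that $\omega$ generates a copy of the Lee--Yang model. As $V$ has integral weights, it is a direct sum of vacuum modules for this subalgebra, and $\dim V_0=1$ leaves room for only one.
\end{proof}

\subsection{Taking the number of generators into account}

\begin{theorem}\label{thm:generators}
If the $C_2$-algebra of $V$ has dimension $d$ and is minimally generated by $r$ elements, then
\[
\ceff(V)\le r\Big(1-\frac{6}{\pi^2}\Li(d^{-1/r})\Big)\le\frac{6}{\pi^2}\Big(1+\log\big(1+\frac{r}{\log d}\big)\Big)\log d.
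\]
In particular, for every $K>1$ there is a $\delta_K>0$ such that $r\le K\ceff(V)$ implies $d\ge e^{\delta_K\ceff(V)}$.
\end{theorem}
\begin{proof}
The first inequality is the combination of \eqref{eqn:basic} and Corollary \ref{cor:collide}. Since $-\log(1-e^{-t})\le\log(1+1/t)$, we have
\[
\Phi(y)\le y\log(1+1/y)+\log(1+y)\le y\big(1+\log(1+1/y)\big),
\]
and this gives the second.

The concavity of $\Phi$ implies that $r\Phi(\frac1r\log d)$ is increasing in $r$. So if $r\le K\ceff$, then $\pi^2/6\le K\Phi\big(\log d/(K\ceff)\big)$, and we can take $\delta_K=K\Phi^{-1}(\pi^2/6K)$.
\end{proof}

\begin{example}
The Virasoro minimal model of type $(2,2d+1)$ has $R=\CC[x]/(x^d)$ and $\ceff=1-\frac{3}{2d+1}$. Our bound is here $1-\frac{6}{\pi^2d}+O(d^{-2})$, so that it gives the right order for the defect $r-\ceff$.

At the other extreme, let $R$ be the $m$-th tensor power of $R_U$ with $\dim U=s$. Then $r=ms$, $d=(s+1)^m$ and $\ceff(JR)=m\kappa(s+1)$. The ratio of this number to the first bound of Theorem \ref{thm:generators} does not depend on $m$ and tends to $\frac12$ as $s\to\infty$. So on this family the bound is sharp up to an absolute constant.
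\end{example}

\subsection{The holomorphic case}
When $V$ has a modular invariant character, the generators of high degree hardly matter. Let $V$ be a holomorphic vertex operator algebra, by which we mean that it is rational and is its own only irreducible module. Then $\ceff=c>0$. Let $\Delta_1,\dots,\Delta_r$ be the degrees of a homogeneous basis of $\mfrak/\mfrak^2$ and put $\rho:=\sum_ie^{-\pi\Delta_i}$.

\begin{proposition}\label{prop:holomorphic}
If $\ell\ge0$ is an integer with $\rho\le\frac{c}{10}e^{\pi\ell}$, then $d^\ell\ge e^{c/4}$.
\end{proposition}
\begin{proof}
By Zhu's theorem, $\tau\mapsto-1/\tau$ multiplies $q^{-c/24}\ch V(q)$ by a scalar, and evaluation at $\tau=\sqrt{-1}$ shows that this scalar is $1$. Taking $\tau=\frac12\sqrt{-1}$, we get
\[
e^{\pi c/24}\ch V(e^{-\pi})=e^{\pi c/6}\ch V(e^{-4\pi})\ge e^{\pi c/6}.
\]
We now use \eqref{eqn:li}, Corollary \ref{cor:collide} and the inequality $-\log(1-x)\le x/(1-x)$:
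\[
\frac{\pi c}{8}\le\log\ch V(e^{-\pi})\le\ell\log d+\frac{\rho\,e^{-\pi\ell}}{(1-e^{-\pi})^2}\le\ell\log d+0.11\,c.
\]
It remains to note that $\pi/8-0.11>\frac14$.
\end{proof}

\begin{question}\label{quest:exp}
Is there an absolute constant $\delta>0$ such that $d\ge e^{\delta\ceff}$ for all simple self-dual $C_2$-cofinite vertex operator algebras? Theorem \ref{thm:main} shows that this fails for graded vertex algebras in general. By Theorem \ref{thm:generators}, the ratio $r/\ceff$ would have to tend to infinity along a sequence of counterexamples, and in the holomorphic case so would $\rho/c$.
\end{question}

\section{Two obstructions to classical freeness}
Following van Ekeren and Heluani \cite{veh}, one calls $V$ \emph{classically free} if the surjection $JR\to\gr_FV$ is an isomorphism. Recent work of Song and Zeng \cite{sz} shows that this forces $R_V$ to be the associated graded of Zhu's associative algebra. The lower estimate of Section 1 gives restrictions of a different kind, which only involve the generators.

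\begin{proposition}\label{prop:free}
If $V$ is classically free, then $\gamma(V)=\ceff(V)\ge\kappa(r+1)$. In particular, $\log r\le(1+o(1))\,\pi\sqrt{\ceff/3}$ as $\ceff\to\infty$.
\end{proposition}
\begin{proof}
In this case $\gamma(V)=\gamma(JR)$. Now apply \eqref{eqn:basic}, Proposition \ref{prop:twosided} and Remark \ref{rem:kappa}.
\end{proof}

\begin{example}
Let $V$ be a $C_2$-cofinite graded vertex subalgebra of the Moonshine module, so that $\gamma(V)\le24$. Since $V_1=0$, we have $r\ge\dim V_2$. If $\dim V_2\ge 92000$, then Remark \ref{rem:kappa} gives $w>9.2$ and $\kappa(r+1)>25$. So no such $V$ is classically free. For the Moonshine module itself this was shown in \cite{sz}.
\end{example}

The second obstruction uses the multigrading in Proposition \ref{prop:squarezero}. Kanade \cite{kanade} proved that the vertex operator algebra of a root lattice of type $A$ is classically free, whereas that of $E_8$ is not \cite{sz}. There is no need to look beyond the root lattices:

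\begin{proposition}
Let $Q$ be a positive definite even lattice. If its vertex operator algebra $V_Q$ is classically free, then $Q$ is generated by vectors of norm $2$.
\end{proposition}
\begin{proof}
The algebra $V_Q$ is graded by $Q$, and its summand of charge $\beta$ begins in degree $\frac12(\beta,\beta)$. This grading passes to $R$ and $JR$. Choose a basis of $\mfrak/\mfrak^2$ that is homogeneous for both degree and charge. By \eqref{eqn:li}, the charges of its members generate $Q$.

Let one of these members have degree $\Delta$ and charge $\alpha$. By Lemma \ref{lemma:squeeze} and Proposition \ref{prop:squarezero}, $JR$ has for every $n\ge1$ a nonzero element of charge $n\alpha$ and degree $n^2+(\Delta-1)n$. If $V_Q$ is classically free, then so has $V_Q$, and hence $n^2+(\Delta-1)n\ge\frac12n^2(\alpha,\alpha)$ for all $n$. This forces $(\alpha,\alpha)\le2$.
\end{proof}

\begin{thebibliography}{99}

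\bibitem{ap}
R.~Ait El Manssour, G.~Pogudin:
\textsl{Multiplicity structure of the arc space of a fat point,}
arXiv:2111.10446.

\bibitem{arakawa}
T.~Arakawa:
\textsl{A remark on the $C_2$-cofiniteness condition on vertex algebras,}
Math.\ Z.\ \textbf{270} (2012), 559--575.

\bibitem{buhl}
G.~Buhl:
\textsl{A spanning set for VOA modules,}
J.\ Algebra \textbf{254} (2002), 125--151.

\bibitem{veh}
J.~van Ekeren, R.~Heluani:
\textsl{Chiral homology of elliptic curves and the Zhu algebra,}
Comm.\ Math.\ Phys.\ \textbf{386} (2021), 495--550.

\bibitem{ff}
B.~Feigin, E.~Feigin:
\textsl{$Q$-characters of the tensor products in $\mathfrak{sl}_2$-case,}
Mosc.\ Math.\ J.\ \textbf{2} (2002), 567--588.

\bibitem{fl}
B.~Feigin, S.~Loktev:
\textsl{On generalized Kostka polynomials and the quantum Verlinde rule,}
Amer.\ Math.\ Soc.\ Transl.\ Ser.\ 2 \textbf{194} (1999), 61--79.

\bibitem{fs}
B.~Feigin, A.~Stoyanovsky:
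\textsl{Functional models for representations of current algebras and semi-infinite Schubert cells,}
Funct.\ Anal.\ Appl.\ \textbf{28} (1994), 55--72.

\bibitem{gg}
M.~R.~Gaberdiel, T.~Gannon:
\textsl{Zhu's algebra, the $C_2$ algebra, and twisted modules,}
Contemp.\ Math.\ \textbf{497} (2009), 65--78.

\bibitem{gn}
M.~R.~Gaberdiel, A.~Neitzke:
\textsl{Rationality, quasirationality and finite $W$-algebras,}
Comm.\ Math.\ Phys.\ \textbf{238} (2003), 305--331.

\bibitem{kanade}
S.~Kanade:
\textsl{Classical freeness of $\widehat{\mathfrak{sl}}_n$ at level $1$ via combinatorics,}
arXiv:2606.19234.

\bibitem{li}
H.~Li:
\textsl{Abelianizing vertex algebras,}
Comm.\ Math.\ Phys.\ \textbf{259} (2005), 391--411.

\bibitem{mp}
A.~Milas, M.~Penn:
\textsl{Lattice vertex algebras and combinatorial bases: general case and $\mathcal W$-algebras,}
New York J.\ Math.\ \textbf{18} (2012), 621--650.

\bibitem{sz}
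B.~Song, X.~Zeng:
\textsl{Zhu's algebra and the $C_2$-algebra of a classically free vertex operator algebra,}
arXiv:2606.14407.

\bibitem{zagier}
D.~Zagier:
\textsl{The dilogarithm function,} in: Frontiers in number theory, physics, and geometry II, 3--65, Springer, Berlin, 2007.

\bibitem{zhu}
Y.~Zhu:
\textsl{Modular invariance of characters of vertex operator algebras,}
J.\ Amer.\ Math.\ Soc.\ \textbf{9} (1996), 237--302.

\end{thebibliography}
\end{document}
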